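\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[Hypertrees in random subsets of Steiner triple systems]{The threshold for almost spanning \MakeLowercase{d}-ary hypertrees in every Steiner triple system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be fixed, let $S$ be any Steiner triple system on $n$ vertices, and let $T$ be a perfect or almost perfect $d$-ary hypertree on at most $n-4$ vertices. We prove that if each triple of $S$ is kept with probability $C\log n/n$, then with high probability the remaining triples contain $T$. This probability is best possible up to the constant $C=C(d)$.
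\end{abstract}

\maketitle

\section{Introduction}
Our starting point is a conjecture of Elliott and R\"odl~\cite{ER}.

\begin{conjecture}\label{conj:ER}
For every $\mu>0$ and all large $n$, every Steiner triple system on $n$ vertices contains every hypertree on at most $(1-\mu)n$ vertices.
\end{conjecture}

Arman, R\"odl and Sales~\cite{ARS} proved the conjecture for perfect $d$-ary hypertrees, and Im, Kim, Lee and Methuku~\cite{IKLM} then proved it in full. For hypertrees with few leaves, Im and Lee~\cite{IL} showed that the host may be any linear $3$-graph of minimum degree $(1/3+o(1))n$. In these results the host has $\Theta(n^2)$ triples and $\mu n$ vertices to spare. For matchings much less room is needed: following work of Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY}, Montgomery~\cite{M} proved that every large Steiner triple system has a matching missing at most four vertices.

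We show that for $d$-ary hypertrees four spare vertices and a random set of $O(n\log n)$ triples are enough.

\begin{definition}
The perfect $d$-ary hypertree of height $0$ is a single vertex, the root. The one of height $h$ is obtained from the one of height $h-1$ by attaching $d$ new edges, each with two new vertices, to every vertex of depth $h-1$. An almost perfect $d$-ary hypertree is obtained from a perfect one by deleting an initial segment, possibly empty, of the edges of the last level in lexicographic order, together with their leaves.
\end{definition}

There is an almost perfect $d$-ary hypertree of every odd order, and it contains all the smaller ones. Let $S_p$ be the random hypergraph that contains each edge of $S$ independently with probability $p$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d$ there is $C$ such that the following holds. If $S$ is a Steiner triple system on $n$ vertices, $T$ is an almost perfect $d$-ary hypertree on at most $n-4$ vertices and $p\geq C\log n/n$, then $T\subseteq S_p$ with probability $1-o(1)$.
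\end{theorem}

A random set $M$ of edges is \emph{$q$-spread} if $\PP[F\subseteq M]\leq q^{|F|}$ for every set of edges $F$. Theorem~\ref{thm:main} follows from part (a) of the next theorem and the result of Frankston, Kahn, Narayanan and Park quoted as Theorem~\ref{thm:FKNP}.

\begin{theorem}\label{thm:spread}
Let $S$ be a Steiner triple system on $n$ vertices.
\begin{itemize}
\item[(a)] For every $d$ there is $C$ such that, for large $n$, every almost perfect $d$-ary hypertree on at most $n-4$ vertices has a $(C/n)$-spread random copy in $S$.
\item[(b)] For every $\mu>0$ there is $C$ such that, for large $n$ and all $d$, every perfect $d$-ary hypertree on at most $(1-\mu)n$ vertices has a $(Cd/n)$-spread random copy in $S$.
\end{itemize}
\end{theorem}

Part (b) is much easier. It shows that the theorem of~\cite{ARS} holds, in its whole range of $d$, with $S$ replaced by $S_p$ for $p=O(d\log n/n)$. Part (a) also gives at least $(n/C)^{|E(T)|}$ copies of $T$, whereas there are at most $n^{|E(T)|+1}$.

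\begin{remark}
{\upshape The bound on $p$ in Theorem~\ref{thm:main} has the right order for every $S$. If $p=(2-\varepsilon)\log n/n$, then by the second moment method $S_p$ has $n^{\varepsilon/2-o(1)}$ isolated vertices with high probability.

Some spare vertices are needed even when $p=1$. Let $h\geq2$ be even, and let $S$ consist of the zero-sum triples in $\mathbb{F}_2^{h+1}\setminus\{0\}$. The perfect $1$-ary hypertree of height $h$ has the same order as $S$, and it has a matching covering all vertices but the root. As the vertices of $S$ sum to zero, an embedding would have to send the root to $0$.}
\end{remark}

\section{Preliminaries}
A Steiner triple system is a $3$-graph in which any two distinct vertices $x,y$ lie in exactly one edge. We denote the third vertex of this edge by $x\circ y$, so any two of $x$, $y$, $x\circ y$ determine the third. Throughout, $S$ is a Steiner triple system on a set $V$ of $n$ vertices, and $n$ is large.

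A hypertree is built from one vertex by repeatedly adding an edge with exactly two new vertices. In a rooted hypertree every edge has a parent and two children, which we call the first and the second. The level of an edge is the depth of its parent. A leaf edge is an edge whose children are leaves.

In a \emph{labelled set} each vertex is declared to be a \emph{centre} or a \emph{leaf}. Its \emph{charge} is the number of leaves minus twice the number of centres. A \emph{tiling} of a labelled set is a partition into edges of $S$, each with exactly one centre.

We use the following two theorems.

\begin{theorem}[\cite{FKNP}]\label{thm:FKNP}
There is an absolute constant $K$ such that the following holds. If $M$ is a $q$-spread random set of at most $n$ edges of $S$ and $p\geq Kq\log n$, then with probability $1-o(1)$ the hypergraph $S_p$ contains a possible value of $M$.
\end{theorem}

\begin{theorem}[Pippenger, see {\cite[Theorem 4.7.1]{AS}}]\label{thm:P}
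For every $\eta>0$ there are $\varepsilon>0$ and $D_0$ such that the following holds for $D\geq D_0$. If a linear $3$-graph on $N$ vertices has maximum degree at most $2D$, and all but $\varepsilon N$ vertices have degree $(1\pm\varepsilon)D$, then it has a matching missing at most $\eta N$ vertices.
\end{theorem}

We also use Chernoff's bound and the bounded differences inequality~\cite{McD}. The latter says that $\PP[|f-\EE f|>\lambda]\leq 2e^{-\Omega(\lambda^2/n)}$ if $f$ is a function of $n$ independent variables, each affecting it by $O(1)$. The same holds if $f$ is a function of a random permutation of at most $n$ elements and a transposition affects it by $O(1)$.

Finally, suppose that in a connected graph every set with at most half of the total degree has at least a $\varphi$ fraction of its degree going outside. By Cheeger's inequality, the second eigenvalue of the simple random walk is at most $1-\varphi^2/2$. If the graph is bipartite, the spectral decomposition then gives
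\begin{equation}\label{eq:mix}
|P^m(w,w')-2\pi(w')|\leq\sqrt{\pi(w')/\pi(w)}\,(1-\varphi^2/2)^m
\end{equation}
whenever $m$ has the parity of the distance from $w$ to $w'$. Here $P$ is the transition matrix and $\pi$ is the stationary distribution (see~\cite[Chapters 12 and 13]{LP}).

\section{Proof of Theorem~\ref{thm:spread}}
\subsection{Proof Idea}
For part (a) we construct the copy of $T$ in three random steps.
\begin{itemize}
\item We build a small labelled set $A$ out of \emph{lenders}. A lender is a family of pairs, joined by switchers in such a way that any one pair can be taken out and the rest tiled.
\item We embed $T$ level by level, except for one leaf edge at each centre of $A$. This leaves a set $X$ of about $n^{0.95}$ unused vertices outside $A$.
\item Four pairs taken from lenders allow us to cover three uncovered vertices while creating only two new ones. We repeat this until four vertices remain.
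\end{itemize}
The main difficulty is the spread of the last step, where three edges are chosen at once from fewer than $n$ possibilities. The missing randomness is recovered from the first step (Claim~\ref{claim:chains}).

The level by level embedding follows~\cite{ARS}, and Lemma~\ref{lem:match} is a spread version of a lemma in~\cite{IKLM}. Switching between two pairs with the same third vertex, and shrinking the leftover a few vertices at a time, are ideas from Montgomery's absorption and addition structures~\cite{M}, although our constructions are different. An auxiliary graph on pairs like the one in Lemma~\ref{lem:switch} was used by Janzer~\cite{J}. The second step ends with iterative absorption (see~\cite{BGKLMO}), which was used to obtain spread distributions in~\cite{SSS,PSSS}.

\subsection{Auxiliary Lemmas}
Consider an ordering of all but $o(n)$ vertices of $S$. A \emph{segment} is a set of consecutive vertices. The ordering is \emph{typical} if, for all segments $I,J,J'$ of length at least $n^{0.9}$ and all distinct $z,z'\in V$,
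\begin{align}
|\{x\in I: z\circ x\in J\}|&=(1+o(1))|I||J|/n,\label{eq:deg}\\
|\{x\in I: z\circ x\in J,\ z'\circ x\in J'\}|&=(1+o(1))|I||J||J'|/n^2.\label{eq:codeg}
\end{align}
A uniformly random ordering is typical with probability $1-o(1)$. Indeed, both counts have the stated expectations, which are $\Omega(n^{0.7})$, and the bounded differences inequality applies with $\lambda=n^{0.6}$. In the next two lemmas a typical ordering is fixed.

\begin{lemma}\label{lem:match}
For every $\eta>0$ there is $K$ such that the following holds. Let $I,J$ be disjoint segments of length $m\geq n^{0.9}$. Let $Z$ be a list of at most $m$ vertices outside $I\cup J$, none appearing more than $d\leq\sqrt n$ times. Then we can randomly assign to all but at most $\eta m$ entries $z$ of $Z$ an edge $\{z,x,x'\}$ with $x\in I$ and $x'\in J$, so that the pairs $\{x,x'\}$ are disjoint and the set of assigned edges is $(Kdn/m^2)$-spread.
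\end{lemma}
\begin{proof}
Extend $Z$ to length $m$ by distinct dummy entries from $V$. Let $H$ be the tripartite $3$-graph whose parts are the entries of $Z$, $I$ and $J$, with an edge $(z,x,x')$ whenever $z\circ x=x'$. Its codegrees are at most $d+1$. Put $\Delta=m^2/n\geq n^{0.8}$. By~\eqref{eq:deg}, every entry of $Z$ has degree $(1+o(1))\Delta$. By~\eqref{eq:codeg}, the squares of the degrees in $I$ sum to at most $(1+o(1))m\Delta^2$, and the same holds in $J$. Hence $\sum_v(d_H(v)-\Delta)^2=o(m\Delta^2)$.

Let $D$ be a large constant, and form $H'$ by keeping each edge independently with probability $D/\Delta$. The expectation of $\sum_v(d_{H'}(v)-D)^2$ is at most $4mD$, and the expected number of pairs of edges sharing two vertices is $o(m)$. So with probability at least $1/2$ these quantities are at most $10mD$ and $o(m)$ respectively. We condition on this event.

Delete the edges in such pairs and the edges at vertices of degree above $2D$. This removes at most $21m$ edges. All but $O(m/(\varepsilon^2D))$ vertices now have degree $(1\pm\varepsilon)D$, so Theorem~\ref{thm:P} gives a matching missing at most $\eta m$ vertices. Discard its edges at dummy entries. An edge of $S$ corresponds to at most $d$ edges of $H$ at genuine entries, so the result is $(2dD/\Delta)$-spread.
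\end{proof}

From now on $\kappa=10^{-3}$.

\begin{lemma}\label{lem:cover}
Let $R_0,R_1,R_2$ be disjoint segments of length $r\geq n^{0.9}$, and let $U$ be a set of at most $\kappa r^2/n$ vertices. Let $W$ be a set of at most $\kappa r$ vertices outside $R=R_0\cup R_1\cup R_2$, with two of the three segments prescribed for each $w\in W$. Then there is a $(4n/r^2)$-spread random matching which joins each $w\in W$ to one vertex outside $U$ in each of its two segments.
\end{lemma}
\begin{proof}
Treat the vertices of $W$ in turn, each time choosing an available edge uniformly at random. Stop if an untreated vertex has fewer than $r^2/(2n)$ available edges. By~\eqref{eq:deg}, each vertex starts with at least $0.99r^2/n$.

The edge chosen for $w'$ destroys at most two options of $w$, and destroys one only if it contains some $x\in R$ with $w\circ x,w'\circ x\in R$. By~\eqref{eq:codeg} there are at most $28r^3/n^2$ such $x$, so this has conditional probability at most $56r/n$. By Chernoff's bound, with probability $1-o(1)$ it happens at most $0.1r^2/n$ times for every $w$, and then the process does not stop. We condition on not stopping.
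\end{proof}

A \emph{switcher} for two disjoint labelled pairs $f,f'$ is a labelled set $Q$ disjoint from both, together with a tiling of $Q\cup f$ and a tiling of $Q\cup f'$. Two disjoint ordered pairs $(x,x')$ and $(y,y')$ are \emph{parallel} if $x\circ x'=y\circ y'$.

\begin{lemma}\label{lem:switch}
We can declare all but $o(n^3)$ of the ordered couples of parallel pairs to be \emph{compatible} so that the following holds for every fixed $\delta>0$. Let $G$ be a graph of maximum degree at most $2$ whose vertices are at most $n^{1-\delta}$ disjoint labelled ordered pairs, each having a leaf as its second vertex. Suppose that the ends of each edge of $G$ have the same labels and are compatible in some order.

Then we can randomly choose switchers for all edges of $G$, each of size at most $\log^{13}n$, disjoint from each other and from all the pairs. Moreover, for every $F\subseteq E(S)$, the probability that $F$ lies in some matching formed by taking one tiling from each switcher is at most $(C/n)^{|F|}$, where $C$ is absolute.
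\end{lemma}
\begin{proof}
Let $\Gamma$ be the bipartite graph on two copies of $\{(x,y)\in V^2:x\neq y\}$ in which $(x,y)$ is joined to $(z\circ x,z\circ y)$ for every $z\notin\{x,y,x\circ y\}$. It is $(n-3)$-regular. Its edges $(x,y)(x',y')$ correspond to the couples of parallel pairs $(x,x'),(y,y')$.

\smallskip
{\bf Compatible pairs.} Put $\varphi=\log^{-2}n$. Repeat the following operations while possible. If a set has at most half of the total degree of its component and less than a $\varphi$ fraction of its degree goes outside, delete the edges leaving it. If a vertex has positive degree less than $n/4$, delete its edges.

A vertex lies in the chosen set only $O(\log n)$ times, since the total degree of its component halves each time. So the first operation deletes $m_1=O(\varphi n^3\log n)$ edges. Suppose that the second is applied $k$ times and deletes $m_2\leq kn/4$ edges. Each of these $k$ vertices had already lost $0.7n$ edges, so $0.7kn\leq2m_1+m_2$, and hence $m_2\leq 2m_1$. Thus $o(n^3)$ edges are deleted. The surviving edges define compatibility.

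\smallskip
{\bf The switchers.} We treat the edges of $G$ one at a time. Put $\ell=\lceil\log^6n\rceil$ and $\Lambda=2\ell^2+1$. Given compatible $(x,x'),(y,y')$, take a simple random walk $(x_i,y_i)_{i=0}^{\Lambda}$ in the surviving graph from $(x,y)$, conditioned to end at $(x',y')$. Step $i$ gives two edges $\{x_{i-1},z_i,x_i\}$ and $\{y_{i-1},z_i,y_i\}$ of $S$.

Let $Q$ consist of all $z_i$ and of the $x_i,y_i$ with $0<i<\Lambda$. The walk is \emph{clean} if these vertices are distinct and avoid the pairs and the earlier switchers. In that case the odd steps on the $x$-side and the even steps on the $y$-side partition $Q\cup\{x,x'\}$, and the other edges partition $Q\cup\{y,y'\}$. If $x,y$ are leaves, let the centres of $Q$ be the $z_i$. Otherwise let them be the $x_i,y_i$ with $i$ even. Then $Q$ is a switcher.

We compare our walk with \emph{free}, that is unconditioned, walks. By~\eqref{eq:mix}, we have $P^m(w,w')=(2+o(1))\pi(w')$ within a component for all $m\geq\ell$ of the right parity. Together with reversibility this gives the following.
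\begin{itemize}
\item[(W1)] For any window of $\ell$ consecutive steps, the joint law of the steps before and after it is at most twice the law of two independent free walks started from the two ends.
\item[(W2)] The law of the whole walk is at most $n^3$ times that of a free walk.
\end{itemize}
In a free walk, the three vertices generated by a step are distinct, and each takes any given value with conditional probability at most $4/n$. For any two vertices of $Q$ there is a window avoiding the steps that involve them. So by (W1) and the union bound, the walk is clean with probability $1-o(1)$. We condition on this.

\smallskip
{\bf Spread.} We may assume that $F$ is a matching with at most $n^{1-\delta/2}$ edges. Put $\theta=24|F|/n$. Call a step a \emph{hit} if one of its two edges lies in $F$. A tiling uses one edge from each step, so it suffices to bound the probability that the total number $Y$ of hits is at least $|F|$.

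A step of a free walk is a hit with conditional probability at most $16/n$, and only if it starts from a pair meeting $V(F)$. A step ends in such a pair with conditional probability at most $\theta$. Fix an edge of $G$ and the earlier switchers. Let $\chi=1$ if one of $x,x',y,y'$ is in $V(F)$, and $\chi=0$ otherwise. Give an interval of steps weight $\theta+\chi$ if it contains step $1$ or step $\Lambda$, and weight $\theta$ otherwise. For a nonempty set $J$ of steps, let $w(J)$ be the product of the weights of its maximal intervals. Then
\[
\PP[\text{all steps in $J$ are hits}]\leq4(32/n)^{|J|}w(J).
\]
This follows from (W1) if $J$ misses a window. Otherwise $|J|\geq2\ell$, so $n^3\leq2^{|J|}$, and it follows from (W2). Since $\Lambda\theta=o(1)$, the number $Y'$ of hits in this switcher satisfies
\[
\EE\,(n/100)^{Y'}\leq1+4\sum_{J\neq\emptyset}0.32^{|J|}w(J)\leq1+4(e^{\Lambda\theta+\chi}-1)\leq e^{O(\Lambda\theta+\chi)}.
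\]
The sum of $\Lambda\theta+\chi$ over the edges of $G$ is $O(|F|)$, as $G$ has maximum degree at most $2$. Hence $\EE\,(n/100)^Y\leq e^{O(|F|)}$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Formal Proof}
We first dispose of part (b).

\begin{proof}[Proof of Theorem~\ref{thm:spread}(b)]
If $T$ has height $1$, take $d$ random edges through a fixed vertex. So assume that the height is at least $2$, whence $d\leq\sqrt n$. Fix a typical ordering of $V$ and put $\eta=\mu^2/100$. Choose disjoint segments: two of length $m$ for each level with $m\geq\eta n$ edges, and two more, $R_1$ and $R_2$, of length $\lfloor\mu n/2\rfloor$.

Put the root in $R_1$ and embed the levels in order, applying Lemma~\ref{lem:match} to the list of parents in each level that has segments. Embed every other edge \emph{greedily}: if its parent is mapped to $z$, choose uniformly an edge $\{z,x,x'\}$ with $x\in R_1$ and $x'\in R_2$ unused. There are at most $3\eta n$ greedy edges, so by~\eqref{eq:deg} each has at least $\mu^2n/8$ options.

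Given $F$, specify for each of its edges either the application of Lemma~\ref{lem:match} that is to produce it, or its parent and its index among the $d$ edges below that parent. Each edge can then be produced at only one moment, which is recognisable from the past, so the conditional probabilities multiply. There are $O(1)$ specifications of the first kind, each of probability $O(d/n)$, and $3d$ of the second, each of probability $O(1/n)$.
\end{proof}

The rest of this section proves part (a). Since $n$ is odd, we may assume that $T$ has exactly $n-4$ vertices. Implicit constants may depend on $d$.

\medskip
{\bf Constants.} Put
\[
t=\lfloor n^{0.95}\rfloor,\qquad\rho=n^{-10^{-6}},\qquad a=100,\qquad\gamma=\frac1{5(2d)^4},\qquad\eta=\frac{\kappa\gamma^2}{10^4}.
\]

{\bf The schedule.} We first fix the plan of Step 3, since it determines what has to be built. Labelled vertices waiting to be covered are called \emph{tokens}. A \emph{chain} for tokens $y_1,y_2,y_3$ consists of four pairs $(u_i,v_i)$, $0\leq i\leq3$, such that
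\[
\{v_0,y_1,u_1\},\quad\{v_1,y_2,u_2\},\quad\{v_2,y_3,u_3\}
\]
are edges of $S$. The vertices $u_0,v_0,\dots,v_3$ are leaves, and for $i\geq1$ exactly one of $u_i,y_i$ is a centre. The three edges cover the three tokens, and the \emph{outputs} $u_0$ and $v_3$ become new tokens.

The chains are numbered consecutively and grouped into \emph{stages}. A stage with $q$ chains has $N$ \emph{lenders} in each of four positions $0,\dots,3$, and each chain takes its $i$th pair from a previously unused lender in position $i$. In a \emph{small} stage $q=N=1$. In a \emph{big} stage $q\geq10^5$ and $N=\lceil1.01q\rceil$. At the end of a big stage each unused lender \emph{releases} one pair, which creates $8(N-q)\leq q/10$ tokens.

Initially the tokens are the entries of a sequence $X$ of $t$ leaves. In chain $k$, the token $y_2$ is the output $u_0$ of chain $k-a$, and $y_3$ is the output $v_3$ of chain $k-1$. Where these chains do not exist we use entries of $X$, which takes $a+1$ entries.

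The tokens $y_1$ are supplied in rounds. The first round is one big stage and uses the other entries of $X$. Each later round uses the tokens released in the previous round. These are split into centres and leaves. A group of at least $10^5$ tokens forms a big stage, and each token of a smaller group forms a small stage. After $O(\log n)$ stages and at most $2t$ chains no released tokens remain. We call the chains so far \emph{regular}.

The remaining tokens are the last $a$ outputs $u_0$ and the last output $v_3$. We finish with $a-3$ \emph{closing} chains, each forming a small stage. A closing chain takes the two oldest waiting outputs $u_0$ as $y_1,y_2$ and the latest $v_3$ as $y_3$. Four tokens remain, and they are leaves.

The schedule prescribes the labels of the pair supplied by each lender. Since the edges of chains have charge $0$, these pairs have total charge $4-t$.

\medskip
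{\bf Step 1.} Construction of the lenders.

Call an ordered pair $f$ \emph{good} if $(f,f')$ is compatible for all but at most $n/5$ of the pairs $f'$ parallel to it. Call a vertex $g$ good if all but at most $n/100$ of the pairs $(u,g\circ u)$ are good. By Lemma~\ref{lem:switch}, all but $o(n)$ vertices are good. Assign distinct good vertices $g_L$, called \emph{hubs}, to the $O(t)$ lenders $L$, uniformly at random.

Let $\sigma$ range over the $O(\log n)$ combinations of a stage and a position. Independently, give every vertex at most one type, each of the types $(\sigma,1)$ and $(\sigma,2)$ having probability $\rho$. A vertex $u$ of type $(\sigma,1)$ chooses one of the $N$ lenders $L$ of $\sigma$ uniformly and \emph{proposes} to $v=g_L\circ u$, if this is defined. We put $(u,v)$ into $L$ if it is good, $v$ has type $(\sigma,2)$, and no other vertex of type $(\sigma,1)$ proposes to $v$. All the resulting pairs are disjoint, and we label them as the schedule prescribes.

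A pair determines the hub of its lender. So for distinct lenders $L_j$, in stages with parameters $N_j$, and any pairs $f_j$,
\begin{equation}\label{eq:lender}
\PP[f_j\in L_j\text{ for all }j]\leq\prod_j\frac2n\cdot\frac{\rho}{N_j}\leq\prod_j\frac1{nN_j}.
\end{equation}

Given hubs $g_0,\dots,g_3$ and tokens $y_1,y_2,y_3$, the vertices $u_0,v_0,\dots,u_3,v_3$ of a chain arise from $u_0$ by applying the maps $w\mapsto z\circ w$ successively, for $z$ running through
\begin{equation}\label{eq:word}
g_0,\ y_1,\ g_1,\ y_2,\ g_2,\ y_3,\ g_3.
\end{equation}
A triple $(y_1,y_2,y_3)$ is \emph{exceptional} for a small stage if the composition along some interval of~\eqref{eq:word} of length at least two has more than $n/100$ fixed points. For a big stage no triple is exceptional.

\begin{claim}\label{claim:lenders}
With probability $1-o(1)$, the lenders contain $O(\rho n\log n)$ pairs in total and every stage has the following properties.
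\begin{itemize}
\item[(i)] Every lender contains at least $\rho^2n/(2N)$ pairs.
\item[(ii)] For every triple $(y_1,y_2,y_3)$ that is not exceptional, and all sets $J_0,\dots,J_3$ of at least $q/100$ lenders in the respective positions, there are at least $\rho^9n$ chains for this triple whose $i$th pair lies in a lender of $J_i$ for every $i$.
\end{itemize}
\end{claim}
\begin{proof}
Fix the hubs. The total number of pairs is bounded by Chernoff's inequality.

For (i), let $L$ be a lender of $\sigma$. Reveal which vertices choose $L$ and which have type $(\sigma,2)$. The number $k$ of good pairs $(u,g_L\circ u)$ whose vertices are of these two kinds is a sum of independent indicators, one for each edge through $g_L$. Its mean is at least $0.98\rho^2n/N\geq n^{0.04}$. Each remaining vertex independently spoils at most one of these pairs by a competing proposal, and the expected number of such vertices is at most $2\rho k$. Two applications of Chernoff's bound give (i).

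For (ii), a choice of $u_0$ and of one lender from each $J_i$ determines a potential chain by~\eqref{eq:word}. Each of its vertices is an injective function of $u_0$. So the proportion of choices with an undefined vertex or a pair that is not good is at most $0.04+o(1)$.

Each of the $28$ possible coincidences among the eight vertices occurs for a proportion at most $1/100$. Indeed, consecutive vertices are distinct. For the others, in a small stage we use that the triple is not exceptional. In a big stage there is a hub between the two vertices. Given $u_0$ and the other hubs, at most one of its at least $1000$ possible values makes them coincide.

Thus at least half of the choices give four disjoint good pairs. Each such choice is realised with probability at least $(1-4\rho)\rho^8/N^4$, so the expected number of chains is $\Omega(\rho^8n)$. Changing the type and the choice of one vertex adds or removes $O(1)$ pairs, and a chain is determined by any one of its pairs. Hence (ii) fails for given $y_i$ and $J_i$ with probability $e^{-\Omega(\rho^{16}n)}$. There are only $e^{O(t)}$ cases to consider.
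\end{proof}

If the conclusion of Claim~\ref{claim:lenders} fails, we abort. Otherwise list the pairs of each lender. Between every two consecutive pairs insert a new pair, with the same labels, with which both are compatible. As the two pairs are good and have the same hub, there are at least $n/2$ choices, so we can keep all pairs disjoint. Each lender is now a path of pairs. Apply Lemma~\ref{lem:switch} to the union of these paths, and let $A$ be the labelled set formed by all pairs and switchers. Then $|A|=o(n)$.

If we remove any one pair from each lender, the rest of $A$ has a tiling: let every switcher cover its end that is farther from the removed pair. In particular, $A$ has charge $4-t$.

\medskip
{\bf Step 2.} Embedding most of $T$.

\begin{claim}\label{claim:most}
Given $A$, there is a random copy $T'$ in $S$ of a subhypertree of $T$ such that $V(T')\cap A$ is the set of centres of $A$, and attaching one leaf edge to each of these centres turns $T'$ into $T$. Exactly $t$ vertices lie outside $A\cup V(T')$. If $X$ lists them in uniformly random order, then for all $F\subseteq E(S)$ and any $k$ entries of $X$,
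\begin{equation}\label{eq:most}
\PP[F\subseteq E(T')\text{ and these entries take given values}]\leq(C/n)^{|F|+k}.
\end{equation}
\end{claim}
\begin{proof}
Let $h$ be the height of $T$ and put $b=\lfloor\gamma n\rfloor$. All but at most one of the vertices of depth $h-4$ are roots of perfect subtrees of height $3$ or $4$. So some level contains a set $E_1$ of $b$ edges whose children are roots of perfect subtrees of height $2$. Let $E_2$ contain one edge directly below each second child in $E_1$, and let $E_3$ contain one edge directly below each first child. For each edge of $E_2\cup E_3$, \emph{mark} one leaf edge at its first child.

The \emph{batches} are $E_1$, $E_2$ and, for each level, the set of its other edges apart from the marked edges below $E_2$, provided that this set has size at least $\eta n$. There are $O(1)$ batches. Since the levels grow geometrically, at most $6\eta n$ edges are neither in a batch nor marked below $E_2$.

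Order $V\setminus A$ uniformly at random, conditioned on being typical. Each batch of size $m$ receives two segments of length $m$ in predetermined positions, one for the first children and one for the second. The first segment of $E_2$ is the \emph{centre tape}, and its vertices are labelled as centres. The positions given to no batch form one segment, the \emph{leaf tape}, of length at least $b$. Put $r=\lfloor b/10\rfloor$, and let $R_1,R_2$ be the first two segments of length $r$ on the leaf tape.

\smallskip
{\bf The levels.} Put the root in $R_1$ and proceed level by level. A marked edge is \emph{deferred} if its parent has been mapped to a centre. In each level, apply Lemma~\ref{lem:match} to the batches, with $E_1$ or $E_2$ first, leaving out edges that are deferred or already embedded. Then embed the remaining non-deferred edges greedily into $R_1\times R_2$, as in part (b).

There is one extra operation. Immediately after Lemma~\ref{lem:match} is applied to $E_2$, we \emph{pin} every unused centre $y$, whether on the tape or in $A$. To do so, choose uniformly a vertex $z$ in the first segment of $E_1$ such that $z$ is the parent of an edge of $E_3$ not yet embedded, and $y\circ z\in R_1$ is unused. Map this edge to $\{z,y,y\circ z\}$, with $y$ as the first child.

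There are at most $\eta n$ pins and $7\eta n$ greedy edges. So the set $U$ of vertices used in $R_1\cup R_2$ has size at most $16\eta n\leq\kappa r^2/n$. By~\eqref{eq:deg}, each greedy edge and each pin has at least $r^2/(2n)$ options. As in part (b), the edges embedded so far are $O(1/n)$-spread given the ordering. Here an edge produced by pinning is specified by its pinned vertex.

Every centre is now the parent of exactly one deferred edge. Label the unused vertices outside $A$ as leaves. At most $5\eta n$ of them lie off the leaf tape. Since $T$ has $n-4$ vertices and $A$ has charge $4-t$, these leaves and the centre tape together have charge $t$. It remains to cover the centre tape by disjoint edges, each with one centre and two of these leaves. This will leave exactly $t$ leaves.

\smallskip
{\bf The tapes.} We read both tapes from left to right in phases. At the start of a phase, let $c$ be the length of the unread part of the centre tape. Let $W$ be the set of uncovered labelled vertices outside $A$ and outside the unread parts of the tapes. We maintain $|W|\leq\kappa\lfloor c/10\rfloor$, which holds initially with $c=b$. The charge stays equal to $t$, so the unread part of the leaf tape has length between $t+c$ and $t+3c$.

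Suppose that $c>\kappa t/10$, and put $r=\lfloor c/10\rfloor$. Read a segment $R_0$ from the centre tape and segments $R_1,R_2$ from the leaf tape, all of length $r$. Cover $W$ by Lemma~\ref{lem:cover}, using $R_0,R_1$ for leaves and $R_1,R_2$ for centres, and avoiding $U$ in the first phase. Let $Z_j$ be the uncovered part of $R_j$, so that $|Z_j|\geq r/2$. For each $j$ read two further segments of length $|Z_j|$: both from the leaf tape if $j=0$, and one from each tape otherwise. Apply Lemma~\ref{lem:match} to $Z_j$ and these segments. At most $9\eta r$ of the vertices read stay uncovered, and the new value of $c$ lies in $[0.7c,0.9c]$. So the bound on $|W|$ is maintained.

Once $c\leq\kappa t/10$, at most $\kappa t/5$ centres outside $A$ are uncovered. In a last phase we cover them by Lemma~\ref{lem:cover}, using segments of length $\lfloor t/3\rfloor$ from the leaf tape. This completes $T'$.

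\smallskip
{\bf Spread.} The edges of the first phase are $O(1/n)$-spread given the past. Consider a later phase with $2^j\leq c<2^{j+1}$. There are $O(1)$ such phases for each $j$, and $t=O(2^j)$. The edges of this phase are $O(n/4^j)$-spread given the past, and their vertices lie in the last $O(2^j)$ positions of the two tapes. Similarly, the entries of $X$ lie in the last $O(t)$ positions, and given $T'$ any $k$ of them take given values with probability at most $(e/t)^k$.

These edges and entries are pairwise disjoint. In a random ordering, the probability that given distinct vertices lie in given sets of $n_1,n_2,\dots$ positions is at most $\prod_iO(n_i/n)$. Now specify the phase of each edge of $F$, multiply the conditional bounds, and average over the ordering. An entry of $X$ contributes $O(1/n)$. An edge from a later phase contributes
\[
\sum_{j\leq\log_2n}O\Big(\frac{n}{4^j}\cdot\frac{8^j}{n^3}\Big)=O(1/n).
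\]
This proves~\eqref{eq:most}.
\end{proof}

{\bf Step 3.} Completing the embedding.

Run the schedule on $X$. Choose each chain uniformly among those that use unused lenders of its stage, and abort if its triple of tokens is exceptional. At the end of a big stage, order the unused lenders in each position uniformly at random, and let each in turn release a uniformly random pair.

By Claim~\ref{claim:lenders}(ii), a chain has at least $\rho^9n$ options, and any one of its eight vertices determines the option. So
\begin{equation}\label{eq:choice}
\text{a specified vertex of a chain takes a given value with probability at most }\rho^{-9}/n,
\end{equation}
conditionally on the past. By Claim~\ref{claim:lenders}(i), a released token takes a given value with conditional probability at most $n^{-0.04}$.

We abort with probability $o(1)$. Indeed, the three tokens of a small stage come from three different random choices. Fix an interval of~\eqref{eq:word} of length at least two, and let $y$ be the last of its tokens to be created. Given the others, each vertex is a fixed point for at most one value of $y$. So at most $100$ values of $y$ give more than $n/100$ fixed points, and there are only $O(\log n)$ small stages.

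If we do not abort, each lender supplies exactly one pair. Let $M_{\rm sw}$ be the tiling of the rest of $A$ by switchers, and let $M_{\rm ch}$ be the set of edges of the chains. Together they tile all of $A\cup X$ except four leaves. Hence $E(T')\cup M_{\rm sw}\cup M_{\rm ch}$ is a copy of $T$.

\begin{claim}\label{claim:chains}
For all $F_1,F_2,F_3\subseteq E(S)$, the probability that we do not abort and that $F_1\subseteq M_{\rm sw}$, $F_2\subseteq E(T')$ and $F_3\subseteq M_{\rm ch}$ is at most $(C/n)^{|F_1|+|F_2|}(2/n)^{|F_3|}$.
\end{claim}
\begin{proof}
Let $\mathcal E$ be the event that we do not abort, $F_1\subseteq M_{\rm sw}$ and $F_2\subseteq E(T')$. Put $\beta=(C/n)^{|F_1|+|F_2|}$. The bound of Lemma~\ref{lem:switch} holds conditionally on the lenders, \eqref{eq:most} holds conditionally on Step 1, and \eqref{eq:choice} holds conditionally on the whole past. So these bounds can be multiplied with each other and with~\eqref{eq:lender}.

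\smallskip
{\bf Describing a set of chains.} Let $\mathcal K$ be a set of chains in the schedule. A token consumed by $\mathcal K$ is \emph{external} if it is not an output of a chain in $\mathcal K$. The \emph{variables} of $\mathcal K$ are its external tokens and the vertices $u_0,v_0,v_1,v_2,v_3$ of its chains. They determine all pairs used by $\mathcal K$. Let $\nu$ be the number of variables, and let $D$ be the number of chains outside $\mathcal K$ both of whose outputs are consumed by $\mathcal K$. We show that
\begin{equation}\label{eq:variables}
\PP[\mathcal E\text{ and the variables take given values}]\leq\beta\,n^{D-\nu}\rho^{-36|\mathcal K|}.
\end{equation}
We sum over the lenders that supply the relevant pairs. These lenders are distinct, so~\eqref{eq:lender} applies. Apart from $\beta$, the factors are as follows.
\begin{itemize}
\item A chain of $\mathcal K$ contributes $N^4(nN)^{-4}\rho^{-9}/n=\rho^{-9}n^{-5}$, by~\eqref{eq:lender} and~\eqref{eq:choice}.
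\item An external token from $X$ contributes $C/n\leq\rho^{-9}/n$, by~\eqref{eq:most}.
\item A chain outside $\mathcal K$ which outputs one or two external tokens contributes $\rho^{-9}/n$, by~\eqref{eq:choice}.
\item At least $N/102$ lenders in each position of a big stage are unused. So $m$ given places in their random order hold given lenders with probability at most $(300/N)^m$. A released pair with given values therefore contributes
\[
N\cdot\frac1{nN}\cdot\frac{300}N\cdot\frac{2N}{\rho^2n}\leq\rho^{-9}n^{-2}.
\]
If only one of its vertices is consumed by $\mathcal K$, we sum over the other and obtain $\rho^{-9}/n$.
\end{itemize}
There are at most $3|\mathcal K|$ external tokens, so~\eqref{eq:variables} follows.

The $i$th edge of a chain in $\mathcal K$ contains the two variables $v_{i-1}$ and $y_i$, and different edges contain different variables. Summing over the remaining variables, we find that $\mathcal E$ holds and $f'$ specified edges of $\mathcal K$ equal given ordered triples with probability at most
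\begin{equation}\label{eq:edges}
\beta\,n^{D-2f'}\rho^{-36|\mathcal K|}.
\end{equation}

{\bf Choosing the set.} Let $f=|F_3|$. Decide, in one of $2^f$ ways, which $f_1$ edges of $F_3$ are to lie in regular chains and which $f_2$ in closing chains. It suffices to bound the probability by $\beta n^{-f}$ for each decision. Assign to every edge its chain, its index $i$ and an ordering of its vertices. There are at most $(36t)^{f_1}(18a)^{f_2}$ assignments.

Given an assignment, choose a residue class modulo $a$ whose regular chains receive at most $f_1/a$ edges. Call these chains \emph{cuts}. They divide the other regular chains into blocks of fewer than $a$ chains. Let $\mathcal K$ be the union of the blocks that receive an edge. If $f_2>0$, add all chains after the last cut, including the closing ones. Then $|\mathcal K|\leq2af$, and $\mathcal K$ receives at least $f-f_1/a$ edges.

If a chain outside $\mathcal K$ passes its output $v_3$ to $\mathcal K$, then it is a cut. Unless it is the last cut, its output $u_0$ goes to the next cut, which is not in $\mathcal K$. The output $u_0$ of the last cut is not consumed by a regular chain. Therefore $D\leq1$, and $D=0$ if $f_2=0$. By~\eqref{eq:edges}, the probability for our decision is at most
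\[
\beta\,n^{\min\{1,f_2\}}\big(36t\,n^{-2+2/a}\rho^{-72a}\big)^{f_1}\big(18a\,n^{-2}\rho^{-72a}\big)^{f_2}\leq\beta\,n^{\min\{1,f_2\}-1.02f_1-1.99f_2}.
\]
This is at most $\beta n^{-f}$ unless $f_1=0$ and $f_2=1$. In that case the single edge contains a vertex $v_{i-1}$ of a closing chain and an output $y_i$ of an earlier chain. Two applications of~\eqref{eq:choice} give the bound $18a\beta\rho^{-18}n^{-2}\leq\beta/n$.
\end{proof}

We abort with probability $o(1)$, and any $F\subseteq E(S)$ has $3^{|F|}$ partitions into $F_1,F_2,F_3$. By Claim~\ref{claim:chains}, our copy of $T$, conditioned on not aborting, is $O(1/n)$-spread. This proves Theorem~\ref{thm:spread}(a), and hence Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}
The proof also applies to matchings. If $n\equiv1\pmod6$, then $n-|A|\equiv t\pmod3$, so we can divide a random ordering of $V\setminus A$ into a centre tape and a leaf tape of total charge $t$. Omit the levels in Step 2 and start the phases with $W=U=\emptyset$. The result is an $O(1/n)$-spread matching missing four vertices. For these orders, Montgomery's theorem~\cite{M} therefore holds with high probability in $S_p$ for $p\geq C\log n/n$. If $n\equiv3\pmod 6$, we first discard two vertices outside $A$ and miss six in total.

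Our result with four spare vertices is limited to fixed $d$. When $d$ grows with $n$ we only have Theorem~\ref{thm:spread}(b), and it is natural to ask whether $p=C(d+\log n)/n$ and boundedly many spare vertices suffice. We also do not know whether $n-4$ can be replaced by $n-2$ in Theorem~\ref{thm:main}.

Steps 1 and 3 do not use the shape of $T$, but they do rely on leaf edges. We expect Theorem~\ref{thm:main} to hold for all hypertrees of bounded degree, including those that consist mostly of long paths, but we have not proved this.

\end{document}
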